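\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrA{{\mathcal A}}
\def\scrB{{\mathcal B}}
\def\scrM{{\mathcal M}}
\def\scrN{{\mathcal N}}
\def\scrP{{\mathcal P}}
\def\scrQ{{\mathcal Q}}
\def\cl{\operatorname{cl}}
\def\dist{\operatorname{dist}}
\def\GL{\operatorname{GL}}
\def\Lip{\operatorname{Lip}}
\def\supp{\operatorname{supp}}
\def\vol{\operatorname{vol}}
\numberwithin{equation}{section}

\title{Pair correlation at sparse radii and equidistribution on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof proved that finite point sets on a compact Riemannian manifold equidistribute if their pair correlation is at most Poisson at every radius. We show that any unbounded set of radii suffices, which answers a question of Steinerberger, and that the volume may be replaced by an arbitrary Borel probability measure. For the volume measure we determine, at every scaling, exactly which sets of radii force equidistribution. We also characterise the sets of radii that do so on all compact doubling metric spaces, and show that none does so on all compact metric spaces.
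\end{abstract}

\maketitle

\section{Introduction}

Independent uniform random points $\xi_1,\xi_2,\ldots$ on the circle $\RR/\ZZ$ almost surely satisfy
\begin{equation}\label{ppc}
\lim_{N\to\infty}\frac{\#\{j_1\neq j_2\le N \mid \dist(\xi_{j_1},\xi_{j_2})\le r/N\}}{N}=2r
\end{equation}
for every radius $r>0$. A sequence with this property is said to have {\em Poisson pair correlation}. Although \eqref{ppc} only involves distances of order $1/N$, it forces the sequence to be uniformly distributed. This was discovered by Aistleitner, Lachmann and Pausinger \cite{ALP} and by Grepstad and Larcher \cite{GL}, and extended to tori of higher dimension in \cite{HKLSU,Steinerberger}. Marklof \cite{Marklof} proved it for bounded Euclidean domains and compact Riemannian manifolds; see also \cite{GS} for a heat kernel approach. His theorem applies to triangular arrays, allows any scale down to the mean spacing, and needs only the upper bound in \eqref{ppc}. That bound is assumed at every radius, and the reference measure has a continuous positive density.

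It is not obvious how many radii are really needed. At a single large radius the pair count can drop to about half its Poisson value; the sharp lower bound was recently found by Wei{\ss} \cite{Weiss}. Hauke and Zafeiropoulos \cite{HZ} showed that on the circle no bounded interval of radii suffices, whereas any interval $(0,r_0)$ does if the scale $1/N$ is replaced by $N^{-\beta}$ with $\beta<1$. On tori the integer radii suffice \cite{GL,HKLSU}. More generally, Steinerberger \cite[Sect.~2.3]{Steinerberger} observed that one may use any discrete sequence $r_1<r_2<\ldots$ with $\max_{k\le n}(r_{k+1}-r_k)=o(r_{n+1})$, and asked whether this condition is necessary. It excludes, for instance, $r_n=2^n$. The known proofs average over radii to produce a positive definite kernel, and a lacunary set of radii is too thin for such an average to approximate a continuous one.

Here we show that every unbounded set of radii suffices, however sparse, and that no assumption on the reference measure is needed. This holds on all compact subsets of Riemannian manifolds and of finite-dimensional normed spaces. On general doubling spaces it holds for the sets of radii that we call {\em thick} (Section \ref{sec:metric}). For the Riemannian volume we obtain a necessary and sufficient condition on the radii at each scaling, and we deduce the corresponding strengthening of Marklof's theorem for bounded domains (Section \ref{sec:manifolds}). The appendix shows that thickness is also necessary in the class of doubling spaces, and that without the doubling property even Poisson pair correlation at all radii does not imply equidistribution. Our counterexamples are triangular arrays, as in the setting of \cite{Marklof}. In place of positive definiteness we use a martingale argument, which finds a radius at which averages over balls are close to averages over the cells of a partition.

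\section{Metric spaces}\label{sec:metric}

Let $(X,\dist)$ be a compact metric space and $\sigma$ a Borel probability measure on $X$. We write $B(x,t)$ for the closed ball, $\scrN(t)$ for the least number of sets of diameter at most $t$ that cover $X$, and $\mu f$ for $\int f\,d\mu$. As in \cite{Marklof}, a {\em triangular array} $\xi$ consists of points $\xi_{ij}\in X$, $j\le N_i$, where $N_1<N_2<\ldots$. It is {\em equidistributed} if the measures $\nu_i=N_i^{-1}\sum_j\delta_{\xi_{ij}}$ converge weakly to $\sigma$.

A {\em scaling} is a sequence $\epsilon=(\epsilon_i)$ of positive numbers tending to zero. We weight each close pair by the measure of the relevant ball, and set
\begin{equation}\label{Rdef}
R_i(r)=\frac1{N_i^2}\sum_{\substack{j_1\neq j_2\\ \dist(\xi_{ij_1},\xi_{ij_2})\le r\epsilon_i}}\frac{1}{\sigma B(\xi_{ij_1},r\epsilon_i)},
\end{equation}
with $1/0=\infty$. For independent points with law $\sigma$ the expectation of $R_i(r)$ is $1-1/N_i$. Given a non-empty set $S\subset\RR_{>0}$, we therefore call $\xi$ {\em Poisson on $S$} if $R_i(r)\to1$ for all $r\in S$, and {\em sub-Poisson on $S$} if $\limsup_i R_i(r)\le1$ for all $r\in S$. The scaling is {\em admissible} if
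\begin{equation}\label{adm}
\lim_{r\to\infty}\limsup_{i\to\infty}\frac{\scrN(r\epsilon_i)}{N_i}=0,
\end{equation}
and {\em coarse} if moreover $\scrN(\epsilon_i)/N_i\to0$.

\begin{ex}
Take Lebesgue measure on the circle, $\xi_{ij}=\xi_j$, $N_i=i$ and $\epsilon_i=1/i$. The scaling is admissible, and $R_i(r)\to1$ is the relation \eqref{ppc}.
\end{ex}

\begin{ex}
If $\scrN(t)=O(t^{-s})$, then $\epsilon_i=N_i^{-1/s}$ is admissible. This covers manifolds of dimension $s$, and the middle-third Cantor set with $s=\log2/\log3$. The measure $\sigma$ may be singular or have atoms.
\end{ex}

The space $X$ is {\em doubling} if, for some constant $D$, every ball can be covered by $D$ balls of half the radius. In that case $\scrN(t/2)\le D^2\scrN(t)$. Hence, for each fixed $r$, we have $\scrN(r\epsilon_i)=O(N_i)$ for admissible scalings and $\scrN(r\epsilon_i)=o(N_i)$ for coarse ones.

Two points $y,z$, labelled so that $\dist(x,y)\le\dist(x,z)$, are {\em aligned at $x$} if
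\begin{equation}\label{aligned}
\dist(y,z)\le\dist(x,z)-\tfrac12\dist(x,y).
\end{equation}
We call $X$ {\em directionally limited} if there are $L\ge1$ and $t_0>0$ such that, for every $x$, any $L+1$ points of $B(x,t_0)$ include two that are aligned at $x$. This is a variant of a condition of Federer \cite[2.8.9]{Federer}.

\begin{ex}\label{ex:dl}
Compact subsets of smooth Riemannian manifolds are doubling and directionally limited. Indeed, choose $t_0$ below the injectivity radius and so small that each $\exp_x$ is $2$-Lipschitz on the ball of radius $t_0$. Let $y=\exp_x(su)$ and $z=\exp_x(tv)$, where $u,v$ are unit vectors and $0\le s\le t\le t_0$. Passing through $\exp_x(sv)$ gives $\dist(y,z)\le2s|u-v|+t-s$. So \eqref{aligned} holds if $|u-v|\le\frac14$, and any sufficiently long list of unit vectors contains such a pair. The same argument applies in finite-dimensional normed spaces.
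\end{ex}

Finally, $S$ is {\em thick} if for every $m$ it contains numbers $r_1<\ldots<r_m\le2r_1$ with $r_{k+1}-r_k\ge m$. Any sequence $r_n\to\infty$ with $r_{n+1}/r_n\to1$ is thick. A finite union of lacunary sequences is not.

\begin{thm}\label{thm:main}
Let $X$ be a compact doubling metric space, $\sigma$ any Borel probability measure on $X$, and $\xi$ a triangular array in $X$.
\begin{enumerate}[{\rm (i)}]
\item Assume one of the following:
\begin{enumerate}[{\rm (a)}]
\item $X$ is directionally limited, $\epsilon$ is admissible and $\sup S=\infty$;
\item $X$ is directionally limited, $\epsilon$ is coarse and $\inf S=0$;
\item $\epsilon$ is admissible and $S$ is thick.
\end{enumerate}
Then every weak limit point $\nu$ of $(\nu_i)$ satisfies
\begin{equation}\label{main}
\sup_{r\in S}\,\limsup_{i\to\infty}R_i(r)\ge\int_X\Big(\frac{d\nu}{d\sigma}\Big)^2d\sigma,
\end{equation}
where the right side is $\infty$ unless $\nu$ is absolutely continuous. If $\xi$ is sub-Poisson on $S$, then it is equidistributed. In fact $\nu_i\psi_i-\sigma\psi_i\to0$ for all Lipschitz functions $\psi_i:X\to[-1,1]$ with $\epsilon_i\Lip\psi_i\to0$.
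\item If $\supp\sigma=X$, $\xi$ is equidistributed and $S$ is countable, then $\xi$ is Poisson on $S$ for some coarse scaling.
\end{enumerate}
\end{thm}

Since $S$ may be any unbounded set, case (a) says that the right side of \eqref{main} is a lower bound for $\liminf_{r\to\infty}\limsup_iR_i(r)$. For Lebesgue measure in one dimension, a bound of this type with $\limsup_{r\to\infty}$ appears in \cite{ALP}. Equality in \eqref{main} is attained for every continuous density and every countable $S$; see Lemma \ref{lem:random} below. No rate of equidistribution can be expected, even for sequences that satisfy \eqref{ppc} at all radii \cite{TZZ}.

We prepare the proof of (i) with five lemmas. In the first four, $\mu$ is an arbitrary Borel probability measure on $X$. For $x\in\supp\mu$ put
\[
\scrA_tu(x)=\frac1{\mu B(x,t)}\int_{B(x,t)}u\,d\mu .
\]
The letter $C$ denotes constants that depend only on $D$ and, where relevant, on $L$. The first lemma is well known; cf.\ Aldaz \cite{Aldaz}.

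\begin{lem}\label{lem:basic}
For $t>0$ and Borel functions $u\ge0$,
\[
\int\frac{\mu(dx)}{\mu B(x,t)}\le\scrN(t),\qquad \int\scrA_tu\,d\mu\le D\int u\,d\mu,\qquad \int\frac{\mu B(x,2t)}{\mu B(x,t)}\,\mu(dx)\le D^2.
\]
\end{lem}

\begin{proof}
A closed set $U$ of diameter at most $t$ is contained in $B(x,t)$ for each $x\in U$, so $\int_U\mu(dx)/\mu B(x,t)\le1$. This gives the first bound. It also shows that the same integral is at most $D$ over any ball $B(y,t)$, and at most $D^2$ over any ball $B(y,2t)$. The other two bounds now follow from Fubini's theorem.
\end{proof}

Let $n\ge2$. A {\em block} of order $n$ and width $w>0$ is a set of radii $r_1<\ldots<r_n$ with $r_1\ge2w$ which is either
\begin{itemize}
\item {\em narrow}: $r_{k+1}\ge r_k+w$ for all $k$, and $r_n\le2r_1$; or
\item {\em lacunary}: $r_{k+1}\ge8r_k$ for all $k$.
\end{itemize}
In Lemmas \ref{lem:shell}, \ref{lem:diff} and \ref{lem:finite}, lacunary blocks are allowed only when $X$ is directionally limited and $r_n\le t_0$.

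The next lemma says that no measure concentrates near the boundary of balls at all radii of a block. For normed spaces this phenomenon was found by Hochman \cite{Hochman}, who uses a different argument and more rapidly growing radii.

\begin{lem}\label{lem:shell}
Every block of order $n$ and width $w$ contains a radius $t$ with
\[
\int\frac{\mu\big(B(x,t)\setminus B(x,t-w)\big)}{\mu B(x,t)}\,\mu(dx)\le Cn^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\pi_k^x$ be the restriction of $\mu$ to the shell $B(x,r_k)\setminus B(x,r_k-w)$, divided by $\mu B(x,r_k)$. Let $\theta(x)$ be the total mass of $\pi^x=\sum_k\pi_k^x$. It suffices to show that $\int\theta\,d\mu\le Cn^{1/2}$.

In a narrow block the shells are disjoint, so $\theta(x)\le\mu B(x,2r_1)/\mu B(x,r_1)$ and Lemma \ref{lem:basic} applies.

For a lacunary block, let $J_{kl}(x)$ be the $\pi_k^x\otimes\pi_l^x$-measure of the set of pairs aligned at $x$. Every $(L+1)$-tuple in $B(x,r_n)$ contains an aligned pair. Integration against the $(L+1)$-fold product of $\pi^x$ gives $\theta^{L+1}\le\binom{L+1}2\theta^{L-1}\sum_{k,l}J_{kl}$. As $J_{kk}\le1$, we obtain
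\begin{equation}\label{theta}
\theta^2\le L^2\Big(n+2\sum_{k<l}J_{kl}\Big).
\end{equation}
Let $k<l$, and suppose $y$ in the $k$th shell and $z$ in the $l$th shell are aligned at $x$. By \eqref{aligned}, the triangle inequality and $w\le r_k/2$, the point $z$ lies in
\[
Z_{kl}(y)=\{z\mid r_k/4<r_l-\dist(y,z)<2r_k\}.
\]
Moreover $B(y,r_l/2)\subset B(x,r_l)$. Therefore
\[
J_{kl}\le\scrA_{r_k}u_{kl},\qquad\text{where}\quad u_{kl}(y)=\frac{\mu Z_{kl}(y)}{\mu B(y,r_l/2)}.
\]
For fixed $l$ and $y$, the sets $Z_{kl}(y)$ with $k<l$ are disjoint subsets of $B(y,r_l)$, because $r_{k+1}\ge8r_k$. Two applications of Lemma \ref{lem:basic} yield
\[
\sum_{k=1}^{l-1}\int J_{kl}\,d\mu\le D\int\frac{\mu B(y,r_l)}{\mu B(y,r_l/2)}\,\mu(dy)\le D^3.
\]
By \eqref{theta}, $\int\theta^2d\mu\le L^2(1+2D^3)n$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

The {\em mesh} of a partition is the largest diameter of its cells. The following construction is standard. The comparison of ball averages with martingales built from such partitions is developed by Naor and Tao \cite{NT}.

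\begin{lem}\label{lem:partition}
For $0<s\le w/4$ there is a finite Borel partition of $X$ of mesh at most $w$ such that $B(x,s)$ lies in a single cell for all $x$ outside a set of $\mu$-measure at most $8D^3s/w$.
\end{lem}

\begin{proof}
Let $z_1,\ldots,z_m$ be a maximal set of points with mutual distances greater than $w/4$. For $t\in[w/4,w/2]$ the sets $B(z_k,t)\setminus\bigcup_{l<k}B(z_l,t)$ form a partition of mesh at most $w$. The ball $B(x,s)$ lies in one cell unless $|\dist(x,z_k)-t|\le s$ for some $k$. Only points $z_k\in B(x,w)$ can satisfy this, and there are at most $D^3$ of them. For each $x$, the exceptional $t$ thus have total length at most $2D^3s$. Averaging over $t$ proves the claim.
\end{proof}

A {\em tower} of order $n$ consists of blocks $\scrB_1,\ldots,\scrB_n$ of order $n$ and widths $w_1,\ldots,w_n$, together with a number $w_{n+1}$, such that $w_{p+1}\ge n^2\max\scrB_p$ for $p\le n$. Its {\em radii} are the elements of its blocks. We write $E_\scrQ$ for conditional expectation on a partition $\scrQ$, with value $0$ on null cells. Conditional expectations and norms refer to $\mu$.

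\begin{lem}\label{lem:diff}
Given a tower of order $n$ and a Borel function $f:X\to[0,1]$, there are a radius $t$ of the tower and a finite Borel partition $\scrQ$ of mesh at most $w_{n+1}$ such that
\[
\|\scrA_tf-E_\scrQ f\|_1\le Cn^{-1/2}.
\]
\end{lem}

\begin{proof}
For $p\le n+1$ let $\scrP_p$ be given by Lemma \ref{lem:partition} with $w=w_p$ and $s=w_p/n^2$. Let $\scrQ_p$ be the common refinement of $\scrP_p,\ldots,\scrP_{n+1}$, and $f_p=E_{\scrQ_p}f$. The differences $f_p-f_{p+1}$ are orthogonal, and their squared $L^2$-norms sum to at most $1$. We can therefore fix $p\le n$ with $\|f_p-f_{p+1}\|_1\le n^{-1/2}$. Choose $t\in\scrB_p$ by Lemma \ref{lem:shell}, and write
\[
\scrA_tf-f_{p+1}=\scrA_t(f-f_p)+\scrA_t(f_p-f_{p+1})+(\scrA_tf_{p+1}-f_{p+1}).
\]
The function $f-f_p$ is bounded by $1$ and has integral zero over each cell of $\scrQ_p$. Every cell that meets $B(x,t-w_p)$ is contained in $B(x,t)$. Hence $|\scrA_t(f-f_p)(x)|$ is at most the integrand in Lemma \ref{lem:shell}, and the first term has norm at most $Cn^{-1/2}$. The second has norm at most $Dn^{-1/2}$ by Lemma \ref{lem:basic}. The third is bounded by $1$, and vanishes if $B(x,t)$ lies in a single cell of $\scrQ_{p+1}$. Since $t\le w_q/n^2$ for every $q>p$, this is the case outside a set of measure $n\cdot8D^3/n^2$. The lemma follows with $\scrQ=\scrQ_{p+1}$.
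\end{proof}

Now consider $N$ points in $X$ with empirical measure $\nu$. Define $R(t)$ for these points as in \eqref{Rdef}, with $t$ in place of $r\epsilon_i$.

\begin{lem}\label{lem:finite}
Every tower of order $n$ has a radius $t$ such that, for all $K\ge1$ and all Lipschitz functions $\phi:X\to[0,K]$,
\[
R(t)\ge2\nu\phi-\sigma(\phi^2)-CK^2n^{-1/2}-2K\frac{\scrN(w_1)}N-2w_{n+1}\Lip\phi.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:diff} with $\mu=\frac12(\nu+\sigma)$ and $f=d\nu/d(\nu+\sigma)$. The function $\tau(u)=\min\{u/(1-u),2K\}$ has Lipschitz constant $(1+2K)^2$ on $[0,1]$, and
\[
\tau(\scrA_tf(x))=\min\Big\{\frac{\nu B(x,t)}{\sigma B(x,t)},2K\Big\}.
\]
With the convention $0/0=0$, we have
\[
R(t)=\int\frac{\nu B(x,t)-1/N}{\sigma B(x,t)}\,\nu(dx)\ge\int\Big(1-\frac1{N\nu B(x,t)}\Big)\tau(\scrA_tf(x))\,\nu(dx).
\]
The first bound of Lemma \ref{lem:basic}, applied to $\nu$, and the inequality $\nu\le2\mu$ give
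\[
R(t)\ge\int\tau(E_\scrQ f)\,d\nu-CK^2n^{-1/2}-2K\frac{\scrN(w_1)}N .
\]
A cell $Q\in\scrQ$ contributes $\nu Q\,\min\{\nu Q/\sigma Q,2K\}$ to the last integral. For any $c\in[0,K]$ this is at least $2c\,\nu Q-c^2\sigma Q$, whichever term attains the minimum. Take $c=\inf_Q\phi$, so that $\phi-w_{n+1}\Lip\phi\le c\le\phi$ on $Q$, and sum over the cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Fix $n\ge2$. We first find a tower of order $n$, with radii in $S$, such that
\begin{equation}\label{start}
\limsup_{i\to\infty}\scrN(w_1\epsilon_i)/N_i\le1/n.
\end{equation}
In cases (a) and (c), choose $w_1$ by \eqref{adm} and select the blocks in increasing order. This is possible because an unbounded set contains lacunary blocks of any width, and a thick set contains narrow blocks of any width. (For the latter, take $m\ge\max\{n,2w\}$ in the definition and note that $r_1\ge r_m-r_1\ge m$.) In case (b), select lacunary blocks in decreasing order; here \eqref{start} holds for every $w_1$.

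Multiply all radii and widths by $\epsilon_i$. The result is again a tower, and for large $i$ Lemma \ref{lem:finite} applies to it and to the $i$th row of $\xi$. Let $\Lambda$ be the left side of \eqref{main}, and let $\phi_i:X\to[0,K]$ satisfy $\epsilon_i\Lip\phi_i\to0$. The tower has finitely many radii, so the maximum over them commutes with $\limsup_i$. Letting first $i\to\infty$ and then $n\to\infty$, we conclude that
\begin{equation}\label{dual}
\Lambda\ge\limsup_{i\to\infty}\big(2\nu_i\phi_i-\sigma(\phi_i^2)\big).
\end{equation}

In particular, a limit point $\nu$ satisfies $\Lambda\ge2\nu\phi-\sigma(\phi^2)$ for every Lipschitz $\phi\ge0$. Approximation in $L^2(\nu+\sigma)$ extends this to bounded Borel $\phi\ge0$. If some $\sigma$-null set has positive $\nu$-measure, large multiples of its indicator show that $\Lambda=\infty$. Otherwise $\phi=\min\{d\nu/d\sigma,K\}$ gives $\Lambda\ge\sigma(\phi^2)$, and \eqref{main} follows as $K\to\infty$.

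If $\Lambda\le1$, take $\phi_i=1\pm s\psi_i$ in \eqref{dual}, with $0<s\le1$. This yields $\limsup_i|\nu_i\psi_i-\sigma\psi_i|\le s/2$, and $s$ is arbitrary. Equidistribution is the special case in which $\psi_i$ does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
We adapt the diagonal argument in \cite{Marklof}. Put
\begin{equation}\label{kernel}
h_t(x,y)=\frac{\chi_{B(x,t)}(y)}{\sigma B(x,t)},
\end{equation}
where $\chi$ denotes the indicator function. As $X$ is compact and $\supp\sigma=X$, this function is bounded, and its integral against $\sigma\otimes\sigma$ is $1$. For all but countably many $t$ the set $\{\dist(x,y)=t\}$ is $\sigma\otimes\sigma$-null. Then $h_t$ is continuous almost everywhere, and hence
\begin{equation}\label{fixedt}
\lim_{i\to\infty}\frac1{N_i^2}\sum_{j_1\ne j_2}h_t(\xi_{ij_1},\xi_{ij_2})=1.
\end{equation}
Choose $e_n\to0$ so that \eqref{fixedt} holds for all $t=re_n$ with $r\in S$, and enumerate $S$. Choose $i_1<i_2<\ldots$ so that, for $i\ge i_n$, we have $\scrN(e_n)\le N_i/n$ and the error in \eqref{fixedt} is at most $1/n$ for $t=re_n$ and the first $n$ elements $r$ of $S$. Now set $\epsilon_i=e_n$ for $i_n\le i<i_{n+1}$.
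\end{proof}

The final lemma of this section supplies examples.

\begin{lem}\label{lem:random}
Let $X$ be doubling and $\epsilon$ admissible. Suppose the $i$th row consists of independent points with law $F_i\sigma$, where the densities $F_i$ are uniformly bounded. Then $R_i(r)$ has variance $O(1/N_i)$ for each $r$. If $F_i=F$ is a fixed continuous function, then $R_i(r)\to\sigma(F^2)$ in probability.
\end{lem}

\begin{proof}
Let $t=r\epsilon_i$. By Lemma \ref{lem:basic}, the integral of the kernel \eqref{kernel} over $\supp\sigma$ in either variable is at most $D$, and $\iint h_t^2\,d\sigma\,d\sigma\le\scrN(t)=O(N_i)$. In the expansion of the variance, disjoint pairs of indices do not contribute. The $O(N_i^3)$ terms with exactly one shared index are each $O(N_i^{-4})$, and the $O(N_i^2)$ terms with two shared indices are each $O(N_i^{-3})$. This proves the first claim. For the second, the expectation is $(1-1/N_i)\,\sigma(F\scrA_tF)$, with $\scrA_t$ formed from $\sigma$, and $\scrA_tF\to F$ uniformly on $\supp\sigma$.
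\end{proof}

If countably many statistics of a random row converge in probability as $i\to\infty$, a diagonal argument selects one realisation of each row along which they all converge. For countable $S$ we thus obtain arrays with $\nu_i\to F\sigma$ and $R_i(r)\to\sigma(F^2)$ for all $r\in S$. So \eqref{main} is sharp.

\section{Riemannian manifolds}\label{sec:manifolds}

Let $(\scrM,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge1$ and with $\vol_g\scrM=1$. Let $\omega(r)$ be the volume of a ball of radius $r$ in $\RR^d$. Given $M_i\to\infty$ with $M_i\le N_i$, put $\epsilon_i=M_i^{-1/d}$. The pair correlation studied in \cite{Marklof} is
\begin{equation}\label{rho}
\rho_i(r)=\frac{M_i}{N_i^2}\,\#\{j_1\ne j_2\le N_i\mid\dist_g(\xi_{ij_1},\xi_{ij_2})\le r\epsilon_i\}.
\end{equation}
As $t\to0$ we have $\vol_gB(x,t)\sim\omega(t)$ uniformly in $x$, and $\scrN(t)\asymp t^{-d}$. Consequently, for $\sigma=\vol_g$,
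\begin{equation}\label{compare}
\rho_i(r)=(1+o(1))\,\omega(r)R_i(r).
\end{equation}
The scaling is admissible, and it is coarse precisely when $M_i/N_i\to0$.

\begin{thm}\label{thm:manifold}
Fix $\scrM$, $(N_i)$ and $(M_i)$ as above. For a non-empty set $S\subset\RR_{>0}$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every array with $\limsup_i\rho_i(r)\le\omega(r)$ for all $r\in S$ is equidistributed in $(\scrM,\vol_g)$.
\item Every array with $\lim_i\rho_i(r)=\omega(r)$ for all $r\in S$ is equidistributed in $(\scrM,\vol_g)$.
\item Either $\sup S=\infty$, or both $\inf S=0$ and $M_i/N_i\to0$.
\end{enumerate}
\end{thm}

Marklof's result is statement (i) for $S=\RR_{>0}$. The case of sequences on a flat torus, with $M_i=N_i=i$, shows that the gap condition in \cite{Steinerberger} can be dropped entirely.

\begin{proof}
By Theorem \ref{thm:main}, Example \ref{ex:dl} and \eqref{compare}, (iii) implies (i). Clearly (i) implies (ii). Suppose now that (iii) fails. Then $S\subset(0,b]$ for some $b$, and we are in one of two cases:
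\begin{enumerate}[(A)]
\item $M_i\ge cN_i$ for some $c>0$ and all $i$ in an infinite set $I$;
\item $S\subset[a,b]$ for some $0<a<b$.
\end{enumerate}
In each case we construct an array that violates (ii).

Fix a small ball $U\subset\scrM$, and a continuous function $G$ that vanishes near $\cl U$ and has $\vol_gG=0$ and $\vol_g(G^2)=1$. For small $\kappa>0$ the function $F=1-\kappa+\kappa G$ is at least $\frac12$, and
\begin{equation}\label{balance}
\vol_gF=1-\kappa,\qquad\vol_g(F^2)+2\kappa(1-\kappa)=1,\qquad\vol_g(FG)=\kappa.
\end{equation}
We will distribute mass $1-\kappa$ according to $F$, and place the remaining mass $\kappa$ near $U$ so that it has no correlation with itself at the radii in $S$. Note that, for small $t$, the ball $U$ contains at least a constant times $t^{-d}$ points with mutual distances greater than $t$.

{\em Case} (A). If $\kappa$ is small enough, then for large $i\in I$ we can fix $\lfloor\kappa N_i\rfloor$ points of $U$ with mutual distances greater than $b\epsilon_i$. Complete the row with independent points of density $F/(1-\kappa)$. Let $r\le b$. Pairs of fixed points do not contribute to $\rho_i(r)$. By Lemma \ref{lem:random}, the contribution of pairs of random points tends to $\omega(r)\vol_g(F^2)$ in probability. As $F/(1-\kappa)=1$ near $U$, the expected contribution of mixed pairs tends to $2\kappa(1-\kappa)\omega(r)$. Its variance is $O(1/N_i)$, because each random point is within $b\epsilon_i$ of a bounded number of fixed points. By \eqref{balance}, $\rho_i(r)\to\omega(r)$ and $\nu_iG\to\kappa$ in probability along $I$. In all remaining rows we use independent uniform points, for which $\rho_i(r)\to\omega(r)$ in probability as well.

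{\em Case} (B). We first find a continuous, compactly supported $W:\RR^d\to[-\frac14,\frac14]$ with
\begin{equation}\label{W}
\int W(x)\,dx>0,\qquad\iint_{\|x-y\|\le r}W(x)W(y)\,dx\,dy=0\quad\text{for all }r\in[a,b].
\end{equation}
Take an integer $m$ with $ma/2>a+b$, and put $\eta=1-\cos\frac\pi{2m}$. The polynomial $2-2\cos\theta+2\eta\cos m\theta$ is non-negative, as one sees by treating $|\theta|\le\frac\pi{2m}$ and $\frac\pi{2m}\le|\theta|\le\pi$ separately. By the Fej\'er--Riesz theorem it equals $|\sum_{k=0}^m\alpha_ke^{\mathrm ik\theta}|^2$ with real $\alpha_k$, and we may assume $\sum_k\alpha_k=\sqrt{2\eta}$. Let $\varphi$ be a continuous probability density supported in $\{\|x\|\le a/4\}$, and let $e\in\RR^d$ have length $a/2$. The autocorrelation of $\sum_k\alpha_k\varphi(x-ke)$ is
\[
\big[2\Phi(x)-\Phi(x-e)-\Phi(x+e)\big]+\eta\big[\Phi(x-me)+\Phi(x+me)\big],
\]
where $\Phi$ is the autocorrelation of $\varphi$. The first bracket has integral zero and is supported in $\{\|x\|\le a\}$. The second vanishes for $\|x\|\le b$. So a small positive multiple $W$ of $\sum_k\alpha_k\varphi(x-ke)$ satisfies \eqref{W}. Suppose $W$ is supported in $\{\|x\|\le T\}$.

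If $\kappa$ is small enough, then for large $i$ we can choose $\lfloor\kappa M_i/\int W\rfloor$ points $z\in U$ with mutual distances greater than $(2T+b)\epsilon_i$. Identify each tangent space isometrically with $\RR^d$ and put
\[
W_i(x)=\sum_zW(\epsilon_i^{-1}\exp_z^{-1}x),
\]
each term being zero outside $B(z,T\epsilon_i)$. Then $|W_i|\le\frac14$ and $\vol_gW_i\to\kappa$. Let the $i$th row consist of independent points with density proportional to $F+W_i$; the normalising constant tends to $1$. For $r\in[a,b]$ the expectation of $\rho_i(r)$ is
\[
(1+o(1))\,M_i\iint_{\dist_g(x,y)\le r\epsilon_i}(F+W_i)(x)\,(F+W_i)(y)\,\vol_g(dx)\vol_g(dy).
\]
The term $F(x)F(y)$ contributes $\omega(r)\vol_g(F^2)+o(1)$. The two mixed terms together contribute $2\kappa(1-\kappa)\omega(r)+o(1)$, since $F=1-\kappa$ near $U$. In the term $W_i(x)W_i(y)$, distinct points $z$ do not interact. In rescaled normal coordinates at $z$ the metric converges to the Euclidean one, uniformly in $z$. So by \eqref{W} each $z$ adds $o(M_i^{-2})$ to the integral, and this term contributes $o(1)$ in total. By \eqref{balance} and Lemma \ref{lem:random}, we again have $\rho_i(r)\to\omega(r)$ and $\nu_iG\to\kappa$ in probability.

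In both cases, select realisations for which these limits hold for $G$ and for a countable dense set of radii in $(0,b]$, respectively $[a,b]$, that includes the endpoints belonging to the interval. By monotonicity, $\rho_i(r)\to\omega(r)$ on the whole interval. The array is not equidistributed, because $\kappa\ne0=\vol_gG$.
\end{proof}

The sharp constant in \eqref{main} lets us pass to metrics that are merely continuous. This gives the following strengthening of \cite[Theorem 1 (i)]{Marklof}.

\begin{cor*}
Let $\Omega\subset\RR^d$ be a bounded Borel set whose boundary has Lebesgue measure zero. Let $A:\cl\Omega\to\GL(d,\RR)$ be continuous, and suppose $\sigma(dx)=|\det A(x)|\,dx$ is a probability measure on $\Omega$. Let $M_i\to\infty$ with $M_i\le N_i$, and let $S$ satisfy condition {\rm (iii)} of Theorem \ref{thm:manifold}. If an array $\xi$ in $\Omega$ satisfies
\begin{equation}\label{domain}
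\limsup_{i\to\infty}\frac{M_i}{N_i^2}\,\#\big\{j_1\ne j_2\le N_i\ \big|\ \|A(\xi_{ij_1})(\xi_{ij_1}-\xi_{ij_2})\|\le rM_i^{-1/d}\big\}\le\omega(r)
\end{equation}
for all $r\in S$, then it is equidistributed in $(\Omega,\sigma)$.
\end{cor*}

\begin{proof}
Place $\cl\Omega$ in the interior of a cube, and identify opposite faces to obtain a torus $\TT$. For $\eta>0$, a partition of unity provides a smooth metric $g$ on $\TT$ with
\[
(1+\eta)\|A(x)u\|\le g_x(u,u)^{1/2}\le(1+2\eta)\|A(x)u\|\qquad(x\in\cl\Omega,\ u\in\RR^d).
\]
Then $\|A(x)(x-y)\|\le\dist_g(x,y)$ for all sufficiently close $x,y\in\cl\Omega$. So \eqref{domain} implies $\limsup_i\rho_i(r)\le\omega(r)$ for $r\in S$, with $\rho_i$ as in \eqref{rho}. Apply Theorem \ref{thm:main} to the measure $\vol_g/\vol_g\TT$. The normalising factor cancels from the two sides of \eqref{main}. Thus every limit point $\nu$ of $(\nu_i)$ is absolutely continuous, with $\int(d\nu/d\vol_g)^2\,d\vol_g\le1$.

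The measure $\nu$ is carried by $\cl\Omega$, and hence by $\Omega$. There we have $\sigma\le\vol_g\le(1+2\eta)^d\sigma$, so $\int(d\nu/d\sigma)^2d\sigma\le(1+2\eta)^d$. Letting $\eta\to0$ gives $\int(d\nu/d\sigma-1)^2d\sigma=0$. Hence $\nu_i\to\sigma$ weakly on $\cl\Omega$. All these measures are carried by $\Omega$, so by the portmanteau theorem the convergence also holds on $\Omega$.
\end{proof}

\begin{appendix}

\section{Compact groups}

The geometric hypotheses in Theorem \ref{thm:main} cannot be removed, even when all balls of a given radius have the same measure. The examples below are similar in spirit to the metrics on abelian groups that Naor and Tao \cite{NT} use to study maximal functions.

\begin{thm}\label{thm:groups}
In both statements, $X$ is a compact abelian group with an invariant metric, and $\sigma$ is its Haar probability measure.
\begin{enumerate}[{\rm (i)}]
\item If $S$ is not thick, there are a doubling $X$, an admissible scaling and an array that is sub-Poisson on $S$ but not equidistributed.
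\item There are an $X$, an admissible scaling and an array that is Poisson on $\RR_{>0}$ but not equidistributed.
\end{enumerate}
\end{thm}

\begin{proof}
Let $a_0=0$ and let $1=a_1<a_2<\ldots$ be integers, to be specified later. For $i\ge0$ put $H_i=\ZZ/2\ZZ\times(\ZZ/3\ZZ)^{i^2}$. For $h=(c,u)\in H_i$, let $k(u)$ be the position of the last non-zero coordinate of $u$, with $k(0)=0$. Set $|0|=0$, and for $h\ne0$
\[
|h|=\begin{cases}a_{k(u)}+1&\text{if }c=0,\\ \max\{a_{k(u)},1\}&\text{if }c=1.\end{cases}
\]
Then $|-h|=|h|$, and for non-zero $h=(c,u)$ and $h'=(c',u')$ we have
\[
|h+h'|\le\max\{a_{k(u)},a_{k(u')}\}+1\le|h|+|h'|.
\]
If $1\le k\le i^2$ and $a_k\le r<a_k+1$, the ball $\{|h|\le r\}$ has $3^k$ elements with $c=1$ and $3^{k-1}$ elements with $c=0$.

Give $X=\prod_{i\ge0}H_i$ the metric $\dist(x,y)=\max_i\delta_i|x_i-y_i|$, where $\delta_0=1$ and $\delta_i(a_{i^2}+1)=\delta_{i-1}/2$. For $i\ge1$, the non-zero values of $\delta_i|h|$ lie in $[\delta_i,\delta_{i-1}/2]$. Let the $i$th row of $\xi$ list all $x$ such that $x_0=0$, the $c$-coordinate of $x_i$ is zero, and $x_l=0$ for $l>i$. Thus $N_i=\frac14\prod_{l\le i}\#H_l$. The array lies in the closed subgroup $\{x_0=0\}$ of measure $\frac12$, so it is not equidistributed.

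For $k$ and $r$ as above, a ball of radius $r\delta_i$ centred at a point of the $i$th row has measure $3^{k-1}/N_i$, and it contains $3^{k-1}$ points of that row. So the statistic $R(t)$ of Lemma \ref{lem:finite}, formed from this row, satisfies
\begin{equation}\label{group}
R(r\delta_i)=1-3^{1-k}\qquad(a_k\le r<a_k+1,\ 1\le k\le i^2).
\end{equation}
It vanishes for $r<1$. For $k\le i^2$, the elements with $x_0=\ldots=x_{i-1}=0$ and $x_i=(c,u)$, $k(u)\le k$, form a subgroup of index $2\cdot3^{-k}N_i$ and diameter at most $(a_k+1)\delta_i$. Covering $X$ by its cosets shows that every scaling with $\epsilon_i\ge\delta_i$ is admissible.

For (ii), take $a_k=k$ and $\epsilon_i=i\delta_i$. By \eqref{group}, $R_i(r)=1-3^{1-\lfloor ri\rfloor}$ for each $r>0$ and large $i$, and this tends to $1$.

For (i), take $\epsilon_i=\delta_i$, and let $a_1,a_2,\ldots$ enumerate $\{\lfloor r\rfloor\mid r\in S,\ r\ge1\}\cup\{1,2,4,8,\ldots\}$. By \eqref{group} the array is sub-Poisson on $S$. It remains to show that $X$ is doubling. Suppose an interval $[t,2t]$ contains $m(m+1)$ of the integers $\lfloor r\rfloor$, $r\in S$. Taking every $(m+1)$th of them, starting with the first, produces $m$ elements of $S\cap[t,2t]$ with gaps at least $m$. As $S$ is not thick, this is impossible for large $m$. Hence every interval $[t,2t]$ contains at most $q$ of the $a_k$, for some constant $q$. Now
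\[
\sigma B(0,t)=\prod_{i\ge0}\frac{\#\{h\in H_i\mid|h|\le t/\delta_i\}}{\#H_i}.
\]
The $i$th numerator lies between $3^k$ and $2\cdot3^k$, where $k$ counts the $l\in[1,i^2]$ with $a_l\le t/\delta_i$. When $t$ is doubled, at most one factor changes, and it grows by at most $2\cdot3^q$. So $\sigma B(x,2t)\le2\cdot3^q\,\sigma B(x,t)$ for all $x$ and $t$. Comparing measures bounds the number of points of $B(x,t)$ with mutual distances greater than $t/2$, and therefore $X$ is doubling.
\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{ALP}
C. Aistleitner, T. Lachmann and F. Pausinger, Pair correlations and equidistribution, J. Number Theory 182 (2018), 206--220.

\bibitem{Aldaz}
J.M. Aldaz, Boundedness of averaging operators on geometrically doubling metric spaces, Ann. Acad. Sci. Fenn. Math. 44 (2019), 497--503.

\bibitem{Federer}
H. Federer, {\em Geometric Measure Theory}, Springer, 1969.

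\bibitem{GS}
P.J. Grabner and T.A. Stepanyuk, Poissonian pair correlation on manifolds via the heat kernel, arXiv:1904.08286.

\bibitem{GL}
S. Grepstad and G. Larcher, On pair correlation and discrepancy, Arch. Math. 109 (2017), 143--149.

\bibitem{HZ}
M. Hauke and A. Zafeiropoulos, Weak Poissonian correlations, arXiv:2112.11813.

\bibitem{HKLSU}
A. Hinrichs, L. Kaltenb\"ock, G. Larcher, W. Stockinger and M. Ullrich, On a multi-dimensional Poissonian pair correlation concept and uniform distribution, arXiv:1809.05672.

\bibitem{Hochman}
M. Hochman, A ratio ergodic theorem for multiparameter non-singular actions, J. Eur. Math. Soc. 12 (2010), 365--383.

\bibitem{Marklof}
J. Marklof, Pair correlation and equidistribution on manifolds, arXiv:1903.00670.

\bibitem{NT}
A. Naor and T. Tao, Random martingales and localization of maximal inequalities, J. Funct. Anal. 259 (2010), 731--779.

\bibitem{Steinerberger}
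S. Steinerberger, Poissonian pair correlation in higher dimensions, arXiv:1812.10458.

\bibitem{TZZ}
B. Tan, Z. Zhang and Q.-L. Zhou, Poissonian pair correlation and discrepancy rates, arXiv:2611.06041.

\bibitem{Weiss}
C. Wei{\ss}, Sharp bounds for limits of $N$-point correlation, arXiv:2610.13468.

\end{thebibliography}
\end{document}
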